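# A direct proof of the Frick–Wellner covering theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frick and Wellner generalized Fan's theorem on closed antipodal covers of the sphere, replacing alternating sign patterns by the Radon pairs of an arbitrary point set. We prove their theorem by applying the Borsuk–Ulam theorem once, to an explicit finite sum of distance functions. The proof needs no triangulation, no enlargement of the closed sets, no partition of unity and no limit. The point supplied by Borsuk–Ulam is itself the required intersection point.

## 1. Introduction

Let $d,m\ge 1$ be integers and write $[m]=\{1,\dots,m\}$.

**Theorem 1** (Frick and Wellner [7, Theorem 1.2]). *Let $x_1,\dots,x_m\in\mathbb R^{d-1}$. Let $A_1,\dots,A_m\subset S^d$ be closed sets with $A_i\cap(-A_i)=\varnothing$ for all $i$ and $\bigcup_i A_i\cup\bigcup_i(-A_i)=S^d$. Then there are disjoint sets $S,T\subset[m]$ such that*
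$$
\operatorname{conv}\{x_i: i\in S\}\cap\operatorname{conv}\{x_i:i\in T\}\neq\varnothing
\quad\text{and}\quad
\bigcap_{i\in S}A_i\cap\bigcap_{i\in T}(-A_i)\neq\varnothing .
$$

For points on the moment curve this is Fan's covering theorem [6]. Živaljević [11] had earlier generalized Fan's labeling lemma to oriented matroids.

### Earlier proofs

The simplest proofs we know follow one of two routes. Both map the sphere to $\mathbb R^d$ by averaging the lifted points $\pm(x_i,1)$.

**Triangulation and limit.** Frick and Wellner [7, §2] take an antipodally symmetric triangulation of mesh less than $\varepsilon$. They label its vertices equivariantly by lifted points and extend linearly. Borsuk–Ulam gives a zero, which a lemma converts into a pair of intersecting convex hulls. The zero is only known to be near the relevant sets, so they finish by letting $\varepsilon\to0$ and using compactness. Soberón's recent generalization [10] is also proved with symmetric triangulations of mesh tending to zero.

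**Enlargement and partition of unity.** The proof of the continuous version [7, Theorem 2.5] averages with a partition of unity subordinate to the cover. This works for open covers, but a closed cover need not admit one. For example, let $A_1,A_2\subset S^1$ be the closed arcs in the first and second quadrants. A continuous function that vanishes outside $A_i\cup(-A_i)$ also vanishes at $(0,1)$, for both $i=1$ and $i=2$. So one must first show, by compactness, that the sets can be enlarged to open sets without creating new intersections. This extra step is standard; see Musin [9] and Bludov [1].

Chornomaz [5] derives a form of the alternating case from Borsuk–Ulam, using such an enlargement and the order complex of a poset of sign patterns. One could also quote a Borsuk–Ulam theorem for set-valued maps (compare [4]), but this moves the work into the quoted theorem.

### What is new

We add up *separating functions* instead of averaging points. The weight of a point has to vanish *outside* a closed set, and this is what forces the approximation in the proofs above. The weight of a separating function has to vanish *on* a closed set, and the distance to that set does so exactly.

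The result is one explicit map $F$ such that $F(p)=F(-p)$ precisely at the points sought in Theorem 1. The approximation step disappears, and no choice has to be made equivariantly.

Section 2 is the whole proof. Sections 3 and 4 are complements. We do not treat the parity and colorful extensions in [7].

Two classical ideas lie behind the construction. Distance functions are used in the textbook deduction of the Lusternik–Schnirelmann theorem from Borsuk–Ulam [8, §2.1]. Combining separating functionals with continuous weights is a familiar device in the fixed point theory of set-valued maps; see Browder [3]. To our knowledge, the map below and this proof of Theorem 1 are new.

## 2. The proof

We use two textbook facts.

**Borsuk–Ulam** ([2]; [8, Theorem 2.1.1]). *For every continuous $F\colon S^d\to\mathbb R^d$ there is a point $p$ with $F(p)=F(-p)$.*

**Separation.** *If two finite sets in $\mathbb R^{d-1}$ have disjoint convex hulls, then some affine function is positive on the first and negative on the second.*

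(If one set is empty, take a constant. Otherwise take $x\mapsto\langle a-b,\,x-\frac{a+b}2\rangle$, where $a,b$ is a closest pair of points of the first and second hull.)

**Proof of Theorem 1.** For each affine function $\ell\colon\mathbb R^{d-1}\to\mathbb R$ put
$$
B_\ell=\bigcup_{i:\ \ell(x_i)\le 0}A_i\ \cup\bigcup_{i:\ \ell(x_i)\ge 0}(-A_i).
$$
These sets are closed and nonempty, and only finitely many different ones occur. Choose a finite set $L$ of affine functions that produces all of them, and define
$$
F(p)=\sum_{\ell\in L}\operatorname{dist}(p,B_\ell)\,\ell .
$$
This is a continuous map from $S^d$ to the $d$-dimensional vector space of affine functions on $\mathbb R^{d-1}$. By Borsuk–Ulam, $F(p)=F(-p)$ for some $p$. Exchanging $p$ and $-p$ if necessary, we may assume that $p\in A_k$ for some $k$. Evaluating at $x_k$ gives
$$
\sum_{\ell\in L}\operatorname{dist}(p,B_\ell)\,\ell(x_k)
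=\sum_{\ell\in L}\operatorname{dist}(-p,B_\ell)\,\ell(x_k).
$$

If $\ell(x_k)\le0$, then $p\in A_k\subset B_\ell$. So each term on the left is nonnegative, and it is positive unless $p\in B_\ell$. If $\ell(x_k)\ge0$, then $-p\in -A_k\subset B_\ell$. So no term on the right is positive. Hence $p$ lies in every $B_\ell$.

Let $S=\{i:p\in A_i\}$ and $T=\{i:p\in -A_i\}$. These sets are disjoint because $A_i\cap(-A_i)=\varnothing$, and $p$ lies in the required intersection. Since $p$ lies in every $B_\ell$, no affine function is positive on $\{x_i:i\in S\}$ and negative on $\{x_i:i\in T\}$. By separation, the two convex hulls meet. $\blacksquare$

## 3. Remarks

**The map detects exactly the solutions.** Call $p\in S^d$ a *solution* if $\operatorname{conv}\{x_i:p\in A_i\}$ meets $\operatorname{conv}\{x_i:p\in -A_i\}$. This condition is unchanged under $p\mapsto -p$. The proof shows that every $p$ with $F(p)=F(-p)$ is a solution. Conversely, if $p$ is a solution, then no affine function strictly separates the two hulls. Thus $p$ and $-p$ lie in every $B_\ell$, and $F(p)=F(-p)=0$.

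**The sphere enters only through Borsuk–Ulam.** The proof applies word for word to any metric space with a continuous involution $p\mapsto -p$ for which every continuous map to $\mathbb R^d$ identifies some pair $p,-p$. The space need not be compact or triangulable.

**Borsuk–Ulam cannot be avoided.** It is the topological input of the earlier proofs too, and it is a special case of Theorem 1 (compare [7, 10]). Indeed, let $F\colon S^d\to\mathbb R^d$ be continuous and suppose that $f(p)=F(p)-F(-p)$ has no zero. The sets $A_i=\{p:f_i(p)=\|f(p)\|_\infty\}$, $i\in[d]$, satisfy the hypotheses of Theorem 1. Its conclusion fails when $x_1,\dots,x_d$ are affinely independent.

**Fan's theorem needs no convexity.** Fan's theorem says that, for sets $A_i$ as in Theorem 1, there are indices $i_1<\dots<i_{d+1}$ with $\bigcap_{j}(-1)^jA_{i_j}\ne\varnothing$. In [7] it is deduced from Theorem 1 and Gale's evenness criterion. Our argument gives it directly.

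Run the proof with $x_i=i\in\mathbb R$, letting $\ell$ range over the $d$-dimensional space of real polynomials of degree less than $d$. It yields a point $p$ such that none of these polynomials is positive on $S=\{i:p\in A_i\}$ and negative on $T=\{i:p\in-A_i\}$.

List $S\cup T$ in increasing order, and suppose that the list switches between $S$ and $T$ exactly $c$ times. Take a polynomial of degree $c$ with one simple root in each gap where a switch occurs. Up to sign, it is positive on $S$ and negative on $T$. Hence $c\ge d$, which gives $d+1$ alternating indices. Replacing $p$ by $-p$ if necessary makes the first sign negative.

## 4. The continuous version

Frick and Wellner also state a version in which convex hulls are replaced by continuous images of faces of a simplex. Separation is not available there, but a different map again gives an exact solution from one application of Borsuk–Ulam.

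We start from the standard weights $\max\{\varepsilon-\operatorname{dist}(p,A_i),0\}$, used for example in [5]. In place of a small constant $\varepsilon$, we use a function $r(p)$ that vanishes exactly at the solutions.

Let $\Delta\subset\mathbb R^m$ be the standard simplex. For nonempty $S\subset[m]$, let $\Delta_S$ be its face spanned by the vertices $e_i$, $i\in S$.

**Theorem 2** ([7, Theorem 2.5]). *Let $A_1,\dots,A_m$ be as in Theorem 1, and let $h\colon\Delta\to\mathbb R^{d-1}$ be continuous. Then there are disjoint nonempty sets $S,T\subset[m]$ such that*
$$
h(\Delta_S)\cap h(\Delta_T)\ne\varnothing
\quad\text{and}\quad
\bigcap_{i\in S}A_i\cap\bigcap_{i\in T}(-A_i)\ne\varnothing .
$$

**Proof.** Discard any empty $A_i$ and restrict $h$ to the face spanned by the remaining indices. Let $\mathcal R$ be the set of pairs $(S,T)$ of nonempty subsets of $[m]$, disjoint or not, with $h(\Delta_S)\cap h(\Delta_T)\neq\varnothing$. It contains $([m],[m])$ and is closed under swapping $S$ and $T$. Hence
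$$
r(p)=\min_{(S,T)\in\mathcal R}\ \max\Bigl\{\max_{i\in S}\operatorname{dist}(p,A_i),\ \max_{i\in T}\operatorname{dist}(-p,A_i)\Bigr\}
$$
is continuous and nonnegative, and $r(-p)=r(p)$.

It suffices to find a zero $p$ of $r$. A minimizing pair then has $p\in A_i$ for $i\in S$ and $p\in-A_i$ for $i\in T$, which also forces $S\cap T=\varnothing$.

Put $w_i(p)=\max\{r(p)-\operatorname{dist}(p,A_i),\,0\}$, and let $w=(w_1,\dots,w_m)$ and $W=\sum_i w_i$. Define $G\colon S^d\to\mathbb R^{d-1}\times\mathbb R$ by
$$
G(p)=W(p)\,\Bigl(h\bigl(w(p)/W(p)\bigr),\,1\Bigr),
$$
with $G(p)=0$ where $W(p)=0$. This map is continuous because $h$ is continuous and bounded. By Borsuk–Ulam, $G(p)=G(-p)$ for some $p$. In particular $W(p)=W(-p)$.

Suppose that $r(p)>0$. One of $p,-p$ lies in some $A_k$, so the common value $W(p)=W(-p)$ is positive. Therefore $h$ takes the same value at $w(p)/W(p)$ and at $w(-p)/W(-p)$. The supports of these two points,
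$$
S=\{i:\operatorname{dist}(p,A_i)<r(p)\},\qquad
T=\{i:\operatorname{dist}(-p,A_i)<r(p)\},
$$
thus form a pair in $\mathcal R$. For this pair, the maximum in the definition of $r(p)$ is smaller than $r(p)$, a contradiction. So $r(p)=0$. $\blacksquare$

Taking $h(\lambda)=\sum_i\lambda_ix_i$ gives a second proof of Theorem 1, one that does not use separation. In that case the map is simply $G(p)=\sum_i w_i(p)\,(x_i,1)$.

## References

1. M. Bludov, *Linear duality and its nonlinear extension via topological covering theorems*, arXiv:2611.24179 (2026).
2. K. Borsuk, *Drei Sätze über die n-dimensionale euklidische Sphäre*, Fund. Math. 20 (1933), 177–190.
3. F. E. Browder, *The fixed point theory of multi-valued mappings in topological vector spaces*, Math. Ann. 177 (1968), 283–301.
4. S.-Y. Chang, *Borsuk's antipodal and fixed-point theorems for set-valued maps*, Proc. Amer. Math. Soc. 121 (1994), 937–941.
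5. B. Chornomaz, *A topological proof of Ky Fan's covering lemma*, arXiv:2507.22184 (2025).
6. K. Fan, *A generalization of Tucker's combinatorial lemma with topological applications*, Ann. of Math. (2) 56 (1952), 431–437.
7. F. Frick and Z. Wellner, *Covering and labeling generalizations of the Borsuk–Ulam theorem*, arXiv:2509.07247 (2025).
8. J. Matoušek, *Using the Borsuk–Ulam Theorem*, Springer, 2003.
9. O. R. Musin, *Homotopy invariants of covers and KKM type lemmas*, arXiv:1505.07629 (2015).
10. P. Soberón, *Selection-structure generalizations of the Borsuk–Ulam theorem*, arXiv:2607.21410 (2026).
11. R. T. Živaljević, *Oriented matroids and Ky Fan's theorem*, arXiv:0710.1981 (2007).
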